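\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}\medskip}

\begin{document}
\title{Congested Flows and Disjoint Paths\\ in Sparse Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a sparse random $n$-vertex graph with given degrees and independent
edge-capacities, and try to join many random pairs of vertices by paths
within those capacities. We show that the number of pairs which can be
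joined is asymptotically $H/\log n$, where $H$ is the entropy of the systems
of long paths that the network can hold. This gives the sharp constants for
edge-disjoint and vertex-disjoint paths in random regular and
Erd\H{o}s--R\'enyi graphs. For divisible flow between all pairs of vertices
we find the limits of the maximum volume, the minimum convex cost, and the
empirical distribution of the optimal edge-flows.
\end{abstract}

{\bf MSC2020 subject classification.} 60C05, 05C80, 05C21, 90B15.

\section{Introduction}

Here a {\em network} is an undirected graph whose edges $e$ have capacities
$c_e$. We wish to carry traffic between many source--destination pairs at
once, keeping the total flow $F(e)$ across each edge within its capacity. If
one unit is sent between each of the pairs $(s_j,t_j)$, then
\begin{equation}
\sum_j \mathrm{dist}(s_j,t_j) \le \sum_e F(e) \le \sum_e c_e .
\label{volume}
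\end{equation}
So a sparse random graph with bounded capacities can serve only $O(n/\log n)$
typical pairs. When each unit must follow a single path there is a second
obstruction, noticed by Shannon \cite{Sh} for telephone exchanges. A network
which can serve typical demands must have about as many internal states as
there are demands.

Aldous and Bhamidi \cite{AB} proposed finding the distribution of the
edge-flows $F(e)$ in random networks. They did so for shortest-path routing
on the complete graph with random lengths, and predicted the answer for other
locally tree-like models. In their setting routes do not compete for
capacity. In the wider program to which their paper belongs
\cite{Alat,Acv,AMS} they do, and one asks how much traffic the network can
carry, at what cost, and along which edges. We answer these questions for
sparse random graphs. The underlying fact is that Shannon's counting bound is
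asymptotically attained, whereas (\ref{volume}) in general is not.

\subsection{The configuration model with random capacities}

Let $(d_v,\ v\in[n])$ be degrees with even sum, whose empirical distribution
converges to the law of a random variable $D$. Assume
\begin{equation}
n^{-1}\sum_v d_v^2 \to \Ex D^2<\infty, \qquad \Ex D(D-2)>0 .
\label{degrees}
\end{equation}
Give vertex $v$ a set of $d_v$ half-edges, pair all half-edges uniformly at
random, and give the resulting edges i.i.d.\ capacities. Call this network
$\GG_n$. Its local limit is the Galton--Watson tree $\TT$ whose root $o$ has
degree $D$ and whose other vertices have the size-biased degree law. Write
$\zeta>0$ for the probability that $\TT$ is infinite. Under (\ref{degrees})
the chance that $\GG_n$ is simple stays bounded away from zero \cite{J1}. So
our results hold also for random $d$-regular graphs with $d\ge3$ and, by
conditioning on degrees, for the Erd\H{o}s--R\'enyi graph $G(n,\lambda/n)$
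with $\lambda>1$.

Sharp asymptotics for flows with random capacities are known on the complete
graph \cite{AMS} and the hypercube \cite{MSW}, and existence of a limit cost
is known on the lattice \cite{Alat}. Aldous \cite{Acv} computed cost--volume
curves by the non-rigorous cavity method in a layered tree-like model, where
sources need not be matched to particular destinations. On sparse expanders
the order $n/\log n$ for divisible flow follows from Leighton and Rao
\cite{LR}.

For disjoint paths, the closest work is that of Broder, Frieze, Suen and
Upfal \cite{BFSU} on random graphs above the connectivity threshold, Frieze
and Zhao \cite{FZ} on random regular graphs of large degree, and Alon and
Capalbo \cite{AC} and Dragani\'c, Krivelevich and Nenadov \cite{DKN} on
strong expanders. These papers match the volume bound up to a constant
factor. They allow adversarial pairs and give algorithms, which we do not.
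Random pairs in sparse random graphs were studied numerically in \cite{DFSY}.
As far as we know, the sharp constant had not been found for any fixed degree
$d\ge3$.

\subsection{The main results}

We start with indivisible traffic. Let the $c_e$ take values in
$\{1,\ldots,C\}$, where $\Pr(c_e=C)>0$, and fix a vertex capacity
$b\in\{1,2,\ldots,\infty\}$. A {\em route} is a non-backtracking walk with at
least one edge, identified with its reversal. A {\em system} is a multiset of
routes which together cross each edge $e$ at most $c_e$ times and visit each
vertex at most $b$ times. For a network $\Gamma$ on a subset of $[n]$ define
\[
N_\Gamma(m):=\#\{\mbox{systems with at most $m$ routes}\},\qquad
H(\Gamma):=\log N_\Gamma\big(n/\sqrt{\log n}\big).
\]
We call $H$ the {\em entropy} of the network. By Lemma \ref{Lstable}, any
other cutoff $n/\log n\ll m\ll n$ gives the same $H(\GG_n)$ up to $o(n)$.

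Take $k$ independent uniform pairs of vertices, called {\em requests}. Let
$R_n(k)$ be the largest number of them that can be joined by paths forming a
system in $\GG_n$.

\begin{Theorem}
\label{T1}
For any $k=k_n\le n^{1+o(1)}$,
\[
\frac{\log n}{n}\left| R_n(k)-\min\Big(\zeta^2k,\ \frac{H(\GG_n)}{\log n}\Big)
\right| \to 0 \quad\mbox{in probability.}
\]
\end{Theorem}

When all $c_e=1$, the case $b=\infty$ is the problem of edge-disjoint paths
and the case $b=1$ is that of vertex-disjoint paths.

\begin{Theorem}
\label{T2}
In these two cases $H(\GG_n)/n$ converges in probability to a constant
$\kappa$, given by (\ref{kappa}) below, which depends only on $b$ and the law
of $D$. So if $k\sim an/\log n$ then
\[ R_n(k)\,\frac{\log n}{n}\to\min(\zeta^2a,\kappa)\quad\mbox{in probability.} \]
For the random $d$-regular graph the constants are
\begin{align*}
\kappa_d^{\rm edge}&=\sup_{y\ge0}\Big\{\log\sum_{j}\binom{d}{2j}(2j-1)!!\,y^j
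 -\frac d2\log(1+y)\Big\},\\
\kappa_d^{\rm vertex}&=\log(d+1)-\frac d2\log\frac{d+1}{d-1}.
\end{align*}
For even $d$ the first formula reduces to $\kappa_d^{\rm edge}=\log\,(d-1)!!$.
\end{Theorem}

We turn to divisible traffic. Now the edges carry i.i.d.\ marks $\omega_e$ in
a compact metric space. The capacity is $c_e=c(\omega_e)$, for a continuous
function $c>0$. The cost of flow $x$ across $e$ is $\Phi(\omega_e,x)$, where
$\Phi\ge0$ is jointly continuous, and convex and nondecreasing in $x$. Fix a
demand $a>0$. A {\em flow} gives nonnegative weights to directed paths so
that
\begin{itemize}
\item the paths from $i$ to $j$ have total weight at most $a/(n\log n)$, for
each $i\ne j$;
\item the total weight $F(e)$ of paths using $e$, in either direction, is at
most $c_e$.
\end{itemize}
Its {\em volume} is $n^{-1}\log n$ times its total weight, and its {\em cost}
is $n^{-1}\sum_e\Phi(\omega_e,F(e))$.

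The limit is a convex program on the marked tree $\TT$. A {\em turning rule}
assigns to each vertex $u$ and each pair of distinct edges $e,e'$ at $u$ a
number $q(u;e,e')=q(u;e',e)\ge0$, as a measurable isomorphism-invariant
function of $(\TT,u,e,e')$. Writing $q(u;e)=\sum_{e'}q(u;e,e')$, we require
that almost surely
\[ q(o;e)=q(u;e)=:f_q(e)\le c_e \quad\mbox{for each edge } e=ou . \]
Define
\[
\ent(q):=\tfrac12\,\Ex\sum_{e\ne e'}q(o;e,e')\log\frac{q(o;e)}{q(o;e,e')},
\qquad
\cost(q):=\tfrac12\,\Ex\sum_{e\ni o}\Phi(\omega_e,f_q(e)),
\]
where the first sum is over ordered pairs of edges at $o$, and put
\[ \tau^*:=\sup_q\ent(q),\qquad \Psi(\tau):=\inf\{\cost(q):\ent(q)\ge\tau\}. \]

\begin{Theorem}
\label{T3}
The following limits hold in probability.\\
(a) The maximum volume of a flow in $\GG_n$ converges to
$\min(\zeta^2a,\tau^*)$.\\
(b) For $0<\tau<\min(\zeta^2a,\tau^*)$, the minimum cost of a flow of volume
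$\tau$ converges to $\Psi(\tau)$.\\
(c) In (b), suppose each $\Phi(\omega,\cdot)$ is strictly convex. Then the
infimum $\Psi(\tau)$ is attained, and all minimizers have the same
$f_q=f^*$. For any flows $F_n$ of volume $\tau$ whose costs converge to
$\Psi(\tau)$,
\[
\frac1n\sum_e\delta_{(\omega_e,F_n(e))}\ \to\
\frac12\,\Ex\sum_{e\ni o}\delta_{(\omega_e,f^*(e))}\quad\mbox{weakly.}
\]
\end{Theorem}

\subsection{A heuristic argument}

Consider edge-disjoint paths in a $4$-regular graph. Each vertex is a switch
with $3$ settings, so the network has about $3^n$ states. Sending a path to a
prescribed destination uses up a factor of about $n$ in the number of states.
So at most about $n\log3/\log n$ requests can be served, which is half of
what (\ref{volume}) allows. If different states paired up the ends of the
paths in unrelated ways, then any smaller number of requests would be served
by some state.

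To prove this we hold back $o(n)$ edges of the graph, and use their
randomness to scramble the map from states to pairings. The steps are
\begin{itemize}
\item showing that the entropy survives the deletion of $o(n)$ vertices, and
is carried by routes of logarithmic length (section \ref{sec-stable});
\item restoring the deleted part as random links between routes (section
\ref{sec-sprinkle});
\item a second moment bound for products of random bijections, amplified by
the spread method (section \ref{sec-link}).
\end{itemize}
The first step rests on a deterministic estimate whose proof is deferred to
section \ref{sec-glue}. Theorem \ref{T2} then comes from a monomer--dimer
model, and Theorem \ref{T3} from letting the unit of traffic tend to zero.

\section{Proofs}

\subsection{Preliminaries}

``Whp'' means with probability tending to $1$. Convergence in probability
can be tested along subsequences. So when we condition on a network we may
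assume that its asymptotic properties hold deterministically.

The empirical distribution of marked neighborhoods in $\GG_n$ converges in
probability to the law of $\TT$. This standard fact is unaffected by changing
$o(n)$ edges. We also use the following result of Bollob\'as and Riordan
\cite[Theorem 2]{BR}.
\begin{quote}
(BR) For each $\eps>0$ there is $\delta>0$ with the following property. Take
any configuration model on $n>1/\delta$ vertices whose numbers $n_i$ of
vertices of degree $i$ satisfy $\sum_i i\,|n_i/n-\Pr(D=i)|<\delta$. Outside
probability $2e^{-\delta n}$, its largest component has size within $\eps n$
of $\zeta n$, and its other components have size less than $\eps n$.
\end{quote}

Given $\Delta$, call $v$ {\em heavy} if $d_v>\Delta$. Call a sequence of
networks $\Gamma_n$ on subsets of $[n]$ {\em tame} if
\begin{itemize}
\item capacities lie in $\{0,\ldots,C\}$, and each $v$ has degree at most
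$d_v$;
\item for each $\Delta$ there is $\gamma>0$ such that only $o(n)$ vertices
lie on {\em short cycles}, meaning cycles of length at most $\gamma\log n$
with no heavy vertex.
\end{itemize}
In a configuration model with order $n$ half-edges, the mean number of cycles
of length $j=O(\log n)$ with no heavy vertex is at most $(2\Delta)^j$. Taking
$\gamma=1/(2\log2\Delta)$, we may treat $\GG_n$ as tame.

The {\em load} of an edge or vertex in a system is the number of times it is
used. A system can be described by placing on each edge as many labelled {\em
strands} as its load, and saying at each vertex which pairs of strand-ends
are joined. There are at most $j^j$ partial pairings of $j$ objects, so for
tame networks
\begin{equation}
N_\Gamma(\infty)\le\prod_v(2Cd_v)^{Cd_v}=e^{O(n)}.
\label{total}
\end{equation}

\subsection{Stability of the entropy}
\label{sec-stable}

Deleting vertices breaks routes into more routes, at a small cost in entropy.

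\begin{Lemma}
\label{Ldelete}
Let $S$ contain all heavy vertices, and put $s=C\sum_{v\in S}d_v$. Then
\[ N_\Gamma(m)\le N_{\Gamma-S}(m+s)\prod_{v\in S}(2C^2\Delta d_v)^{Cd_v}. \]
\end{Lemma}
\proof
Remove the strands on edges meeting $S$. There are at most $s$ of them, so we
get a system in $\Gamma-S$ with at most $m+s$ routes. To undo this, specify
for each $v\in S$ the loads on its edges, the pairing at $v$, and the partner
(if any) of each far end of its strands lying outside $S$. The numbers of
choices are at most $2^{Cd_v}$, $(Cd_v)^{Cd_v}$ and $(C\Delta)^{Cd_v}$.
\qed

In the other direction, short routes can be glued into long ones. The next
result is proved in section \ref{sec-glue}.

\begin{Proposition}
\label{Pglue}
Let $\Gamma$ have at most $n$ vertices, degrees at most $\Delta$, and
edge-capacities at most $C$. If $1\le m_0\le m\le C\Delta n$ are integers and
the girth of $\Gamma$ exceeds $4\lceil 2Cn/m_0\rceil$, then
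\[ \log N_\Gamma(m)\le\log N_\Gamma(m_0)+5m\log(30\,C^2\Delta^2n/m). \]
\end{Proposition}

\begin{Lemma}
\label{Lstable}
Let $\Gamma_n$ be tame, let $\#S_n=o(n)$, and fix $\eps>0$. For every
sufficiently large $\Delta$ there are constants $\gamma,A>0$ and subnetworks
$\Gamma_n^\circ\subseteq\Gamma_n-S_n$, with no heavy vertices and with girth
above $\gamma\log n$, such that for large $n$
\[ \log N_{\Gamma_n^\circ}(An/\log n)\ge\log N_{\Gamma_n}(n/\Delta)-\eps n. \]
In particular $H(\Gamma_n-S_n)=H(\Gamma_n)-o(n)$, and
\begin{equation}
\lim_{\delta\downarrow0}\ \limsup_n\
n^{-1}\big(\log N_{\Gamma_n}(\delta n)-H(\Gamma_n)\big)=0.
\label{cutoff}
\end{equation}
\end{Lemma}
\proof
Let $S$ consist of $S_n$, the heavy vertices and the vertices on short
cycles, and put $\Gamma_n^\circ=\Gamma_n-S$. By (\ref{degrees}), for large $n$
\[
\sum_{v\in S}d_v=O\Big(\frac n\Delta\Big),\qquad
\sum_{v\in S}d_v\log(2C^2\Delta d_v)=O\Big(\frac{n\log\Delta}{\Delta}\Big),
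\]
with constants not depending on $\Delta$. Apply Lemma \ref{Ldelete} with
$m=n/\Delta$. Then apply Proposition \ref{Pglue} with
$m_0=\lfloor An/\log n\rfloor$ and $A=10C/\gamma$. Each step loses
$O(n\Delta^{-1}\log\Delta)$ in the logarithm. The last two assertions follow
because $An/\log n\le n/\sqrt{\log n}\le n/\Delta$ for large $n$.
\qed

\subsection{Sprinkling in the configuration model}
\label{sec-sprinkle}

We construct $\GG_n$ from a slightly smaller network $\GG_n'$ by subdividing
random edges and linking the new vertices in pairs. Throughout, the mark of
an edge is understood to determine its integer capacity.

Fix $d\ge3$ with $\Pr(D=d)>0$, and a set $U$ of
$\lceil n(\log n)^{-1/8}\rceil$ vertices of degree $d$. Order the half-edges
so that those at $U$ come last. Give the half-edges independent marks, and
let each edge take the mark of its later half. Call $u\in U$ {\em wide} if
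all its half-edges have capacity $C$.

Reveal the partner of the first half-edge of each vertex in $U$. Call a
revealed edge a {\em rung} if it joins the first half-edges of two wide
vertices whose other half-edges are all still unpaired. The number $r$ of
rungs has mean of order $(\#U)^2/n$. It changes by $O(1)$ if we change a mark
or switch two pairs. So by Azuma's inequality, whp $r$ has order
$n(\log n)^{-1/4}$.

At each end of each rung set aside two unpaired half-edges $h,h'$. Pair all
the other unpaired half-edges uniformly, and let $\GG_n'$ be the network this
produces on $[n]\setminus U$. Now {\em insert} the ends of the rungs one at a
time. If there are currently $M$ pairs, not counting revealed edges, choose
uniformly among the following $2M+1$ options: either pair $h$ with $h'$, or
pick a half-edge $x$ in one of the $M$ pairs $xy$ and replace that pair by
$xh$ and $h'y$. Each pairing of the enlarged set arises in exactly one way.
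So the final network has the law of $\GG_n$.

We have $\GG_n-U\subseteq\GG_n'$. Each edge of $\GG_n'$ is either an edge of
$\GG_n$ with the same mark, or has become a path through inserted vertices
whose edges all have capacity $C$. Also $\GG_n'$ has local limit $\TT$, and
it is tame because it is a subgraph of a configuration model.

Put $K=\lceil(\log n)^{3/4}\rceil$.

\begin{Lemma}
\label{Lrungs}
Before the insertions, choose two lists of $K$-edge paths in $\GG_n'$, called
exits and entrances, with no edge lying on more than $C$ of these paths. The
insertions can be coupled with a bipartite graph $W$ between exits and
entrances, whose edges are present independently with a probability $p$ of
order $(\log n)^{5/4}/n$, so that whp the following holds. Each edge of $W$
has its own rung, with one end inserted in that exit and the other in that
entrance.
\end{Lemma}
\proof
Let $\Lambda=\sum_vd_v$. Given the past, an insertion lands on any given edge
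of $\GG_n'$ with probability at least $2/\Lambda$. Allot probability
$2/(C\Lambda)$ of this to each listed path through the edge. In this way the
inserted vertices receive independent labels, possibly blank. Each listed
path is the label with probability $\theta=2K/(C\Lambda)$, and a vertex lies
on the path that labels it. Order the two ends of each rung, and use only the
first Poisson$(r/2)$ rungs, a number which whp is at most $r$. The numbers of
rungs with given (exit, entrance) labels are then independent Poisson
variables, and $p=1-\exp(-r\theta^2/2)$.
\qed

Sources and destinations also need access to the rungs.

\begin{Lemma}
\label{Lleads}
Let $k=O(n/\log n)$. Looking only at $\GG_n'$ and the requests, we can whp
choose vertex-disjoint $K$-edge paths in $\GG_n'$, called leads, starting
from both ends of each of $\zeta^2k-o(n/\log n)$ requests.
\end{Lemma}
\proof
As in \cite{J2}, we can delete a set $S$ by first splitting its vertices into
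vertices of degree $1$, which gives another configuration model, and then
deleting those. If $\#S\le n/\log\log n$ then the splitting creates only
$o(n)$ vertices, uniformly in $S$. There are $e^{o(n)}$ such sets. So by (BR),
whp every one of the graphs $\GG_n-S$ has a component with at least
$(\zeta-o(1))n$ vertices.

Reveal the $2k$ ends of the requests in turn. Give each one a lead in
$\GG_n'$ avoiding the earlier leads, if this is possible. Let $S$ consist of
$U$, the earlier leads, and the vertices of degree above $\log n$. Because
$(\log n)^K=o(n)$, each vertex of the large component of
$\GG_n-S\subseteq\GG_n'$ starts a $K$-edge path in that component. So each
attempt succeeds with conditional probability at least $\zeta-o(1)$.
\qed

\subsection{Linking through random bijections}
\label{sec-link}

This section contains the main idea. It is stated without reference to the
network.

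\begin{Proposition}
\label{Plink}
Fix $0<\eps<1$, and let $k\to\infty$ with $m=O(k)$ and $pk\to\infty$. Let
$\Pi$ be a set of bijections from a set of $m$ entrances to a set of $m$
exits. Suppose that
\[
\log\#\Pi\ge(1+3\eps)\,k\log k,\qquad
\#\{\pi(i):\pi\in\Pi\}\le k^\eps\ \mbox{ for each entrance } i.
\]
Add further exits $s_1,\ldots,s_k$ and entrances $t_1,\ldots,t_k$. Let $W$
join each exit to each entrance independently with probability $p$. Then whp
there exist $\pi\in\Pi$ and disjoint chains from $s_j$ to $t_j$, for all but
$o(k)$ values of $j$, which alternate between edges of $W$ and steps
$i\to\pi(i)$.
\end{Proposition}
\proof
{\em Step 1: dividing the entropy into layers.}
Number the original entrances $1,\ldots,m$, and let $\mu$ be the uniform law
on $\Pi$. Put
\[ \sigma_i(\pi)=-\log_k\mu\big(\pi(i)\mid\pi(1),\ldots,\pi(i-1)\big). \]
Then $\sum_i\sigma_i\ge(1+3\eps)k$. Also $\Ex_\mu k^{\sigma_i}\le k^\eps$, so
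$\Ex_\mu(\sigma_i-\eps)^+\le1/\log k$. Hence with $\mu$-probability at least
$1/2$ we have $\sum_i\min(\sigma_i,\eps)\ge(1+2\eps)k$.

For such $\pi$, sort the entrances in decreasing order of
$\min(\sigma_i,\eps)$. Cut the list into $T=\lfloor m/k\rfloor$ blocks
$I_1,\ldots,I_T$ of size $k$ and a remainder. The first block contributes at
most $\eps k$ to the sum. Each later block, and the remainder, contributes at
most $k$ times the minimum over the preceding block. So the $T$ minima add up
to at least $1+\eps$. Round them down to multiples $w_t$ of $\eps/T$. Then
\begin{equation}
\sum_tw_t\ge1,\qquad \sigma_i(\pi)\ge w_t\ \mbox{ for } i\in I_t.
\label{weights}
\end{equation}
There are $e^{O(k)}$ possibilities for the data $(I_t,\pi(I_t),w_t)_{t\le T}$.
So these data are constant on some $\Pi'\subseteq\Pi$ with
$\mu(\Pi')\ge e^{-O(k)}$. Write $O_t=\pi(I_t)$.

{\em Step 2: counting cycles.}
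Fix $\pi'\in\Pi'$, and for $\pi\in\Pi$ put $g=\pi'^{-1}\pi$. Call $i$ {\em
closing} if it is the largest element of its cycle in $g$. Given
$\pi(1),\ldots,\pi(i-1)$, only one value of $\pi(i)$ makes $i$ closing. So the
variable which equals $k^{\sigma_i}$ if $i$ is closing, and $1$ otherwise,
has conditional mean at most $2$. The product of these variables has mean at
most $2^m$. For $\pi\in\Pi'$ the permutation $g$ preserves each $I_t$; let
$y_t$ be its number of cycles there. By (\ref{weights}),
\begin{equation}
\sum_{\pi\in\Pi'}\mu(\pi)\,k^{\min_ty_t}
\le\sum_{\pi\in\Pi'}\mu(\pi)\,k^{\sum_tw_ty_t}\le2^m.
\label{cycles}
\end{equation}

{\em Step 3: a second moment bound.}
Put $O_0=\{s_j\}$ and $I_{T+1}=\{t_j\}$. Let $\rho=(\rho_0,\ldots,\rho_T)$
consist of independent uniform bijections $\rho_t:O_t\to I_{t+1}$. For
$\pi\in\Pi'$ define
\[ h_\rho(\pi)=\rho_T\,\pi\,\rho_{T-1}\cdots\rho_1\,\pi\,\rho_0 . \]
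We want this to equal the map $\iota:s_j\mapsto t_j$.

Fix $\pi,\pi'\in\Pi'$ and $1\le t\le T$. Take a uniform permutation $\xi$ of
$I_t$, and replace $(\rho_{t-1},\rho_t)$ by
$(\xi\rho_{t-1},\ \rho_t\pi'\xi^{-1}\pi'^{-1})$. This preserves the law of
$\rho$ and the value of $h_\rho(\pi')$. In $h_\rho(\pi)$ it replaces
$\rho_t\pi\rho_{t-1}$ by $\rho_t\pi'(\xi^{-1}g\xi)\rho_{t-1}$. So the equation
$h_\rho(\pi)=h_\rho(\pi')$ prescribes $\xi^{-1}g\xi$ on $I_t$. There are at
most $k^{y_t}$ solutions, because $\xi^{-1}$ is then determined by its value
at one point of each cycle of $g$. Hence
\[ \Pr\big(h_\rho(\pi)=h_\rho(\pi')\big)\le k^{\min_ty_t}/k!\,. \]
This event does not involve $\rho_T$, so on it the common value is uniform.
Let $Y=\mu\{\pi\in\Pi':h_\rho(\pi)=\iota\}$. Then $\Ex Y=\mu(\Pi')/k!$, and
$\Ex Y^2\le2^m\mu(\Pi')/k!^2$ by (\ref{cycles}). Therefore
\begin{equation}
\Pr(Y>0)\ge2^{-m}\mu(\Pi')\ge e^{-O(k)}.
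\label{second}
\end{equation}
(Collision probabilities are used here as in the leftover hash lemma
\cite{ILL}.)

{\em Step 4: amplification.}
This step is the spread argument of \cite{ALWZ,FKNP}, in the planted form of
\cite{MNSZ}. Regard $\rho$ as a set of $u=(T+1)k$ possible edges of $W$. Let
$\RR$ be the set of $\rho$ with $Y>0$, and $\nu$ the uniform law on $\RR$. An
unconditioned $\rho$ contains a given set $S$ with probability at most
$(e/k)^{\#S}$. So (\ref{second}) gives
\[ \nu\{x:x\supseteq S\}\le e^{O(k)}k^{-\#S}. \]
Fix $\delta>0$, and call $W$ {\em bad} if $\#(x\setminus W)\ge\delta k$ for
all $x\in\RR$.

Take $\rho$ with law $\nu$, independent of $W$, and put $V=W\cup\rho$. The law
of $V$ has density $Z(V)=p^{-u}\nu\{x:x\subseteq V\}$ with respect to the law
of $W$. So $\Pr(Z(V)\le1/k)\le1/k$. If $W$ is bad then $Z(V)$ equals
\[ Z':=p^{-u}\,\nu\{x:\ x\subseteq V,\ \#(x\cap\rho)\ge\delta k\}. \]
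Summing over the at most $2^u$ possible values of $x\cap\rho$,
\[
\Ex(Z'\mid\rho)=\sum_{x:\,\#(x\cap\rho)\ge\delta k}\nu(x)\,p^{-\#(x\cap\rho)}
\le e^{O(k)}(pk)^{-\delta k}.
\]
So $\Pr(W\mbox{ is bad})\le1/k+k\,e^{O(k)}(pk)^{-\delta k}\to0$.

Each $x\in\RR$, together with a suitable $\pi$, forms $k$ disjoint chains
from $s_j$ to $t_j$. An edge of $x\setminus W$ spoils only one of them. Since
$\delta$ is arbitrary, the result follows.
\qed

\subsection{Completing the proof of Theorem \ref{T1}}

We state the lower bound in a form that will also serve for Theorem \ref{T3}.

\begin{Proposition}
\label{Plower}
Let $\Gamma_n'$ be $\GG_n'$ with integer capacities $0\le c_e'\le c_e$, chosen
as a function of the marked network $\GG_n'$. Let $k=O(n/\log n)$. Then whp
\[ \min\big(\zeta^2k,\ H(\Gamma_n')/\log n\big)-o(n/\log n) \]
requests can be served in $\GG_n$, in such a way that all but $o(n)$ edges of
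$\GG_n$ are edges of $\GG_n'$ with load at most $c_e'$.
\end{Proposition}
\proof
Fix $\eps>0$. Condition on the requests and on everything before the
insertions. Choose leads by Lemma \ref{Lleads}; they cover $o(n)$ vertices.
Apply Lemma \ref{Lstable} to $\Gamma_n'$, with these vertices as $S_n$.
Writing $H=H(\Gamma_n')$, we get at least $e^{H-\eps n}$ systems in
$\Gamma_n^\circ$, each with $O(n/\log n)$ routes. Put
$\ell=\lfloor\gamma'\log n\rfloor$, where $0<2\gamma'<\gamma$ and
$\gamma'\log\Delta<\eps/2$.

Modify each system as follows. Discard the routes with fewer than $2K$ edges.
Cut each route with more than $\ell$ edges, by discarding single edges, into
parts with between $\ell/3$ and $\ell$ edges. What remains is a system of
$O(n/\log n)$ {\em pieces}, each a path with between $2K$ and $\ell$ edges.
Orient the pieces. Call the first $K$ edges of a piece its entrance, and the
last $K$ its exit.

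The number of multisets of $O(n/\log n)$ walks in $\Gamma_n^\circ$, each with
at most $2K$ edges, is
\[ \exp\big(O((K+\log\log n)\,n/\log n)\big)=e^{o(n)}. \]
The original system is determined by its pieces, the discarded walks, and the
joins at the ends of the discarded edges. So the modification is
$e^{o(n)}$-to-one. At the cost of another factor $e^{o(n)}$, we may keep only
systems which have one fixed multiset of entrances and one fixed multiset of
exits. Label the members of these two multisets.

For each remaining system choose a bijection $\pi$ taking the entrance of each
piece to its exit. The girth exceeds $2\ell$, so a piece is determined by its
ends, and hence $\pi$ determines the system. We obtain a set $\Pi$ with
\[
\log\#\Pi\ge H-2\eps n,\qquad
\#\{\pi(i):\pi\in\Pi\}\le C\Delta^{\ell+2}=O(n^{\eps/2}).
\]

Let $k'$ be the smaller of the number of requests having leads and
$\lfloor(H-2\eps n)/((1+3\eps)\log n)\rfloor$. We may assume
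$k'\ge\eps n/\log n$. For $k'$ of these requests, add the source leads to the
list of exits and the destination leads to the list of entrances. Lemma
\ref{Lrungs} gives a graph $W$ with $pk'\to\infty$. Proposition \ref{Plink}
then gives one system of pieces and $k'-o(k')$ disjoint chains.

Each chain becomes a walk in $\GG_n$. It follows the source lead to an
inserted vertex, crosses a rung, follows a piece from its entrance to its
exit, crosses another rung, and so on, until it follows the destination lead
backwards. Each lead, piece and rung is used at most once, and subdividing an
edge has not lowered its capacity. The load of an inserted vertex is at most
that of the edge it subdivides, which is at most $b$. So all capacities are
respected, and erasing loops gives paths. Only $o(n)$ edges lie on leads or
meet $U$. Finally $H=O(n)$ by (\ref{total}), so we may let $\eps\downarrow0$.
\qed

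\noindent{\bf Proof of Theorem \ref{T1}.}
For the lower bound take $c'=c$. By Lemma \ref{Lstable},
$H(\GG_n')\ge H(\GG_n-U)=H(\GG_n)-o(n)$. By (\ref{total}) we lose nothing by
ignoring all but the first $O(n/\log n)$ requests. Now apply Proposition
\ref{Plower}.

For the upper bound, (BR) shows that a request has both ends in one component
with probability $\zeta^2+o(1)$. Next, the chance that the $j$ routes of a
given system serve $j$ distinct requests is at most $(2k/n^2)^j$. So for
$j=\lceil(H(\GG_n)+\eps n)/\log n\rceil$,
\[
\Pr(R_n(k)\ge j\mid\GG_n)\le N_{\GG_n}(j)\,(2k/n^2)^j
\le\exp\big(H(\GG_n)-(1-o(1))\,j\log n\big)\to0 .
\]
These two bounds complete the proof.
\qed

\subsection{Unit capacities and the monomer--dimer model}

Here we prove Theorem \ref{T2}. Fix $\Delta$, and let $\Gamma$ be $\GG_n$
without its heavy vertices. We encode systems as matchings, using gadgets of
the kind introduced by Tutte \cite{Tu}.

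Make a node for each half-edge of $\Gamma$, and link the two halves of each
edge with weight $1$. If $b=\infty$, link any two half-edges at the same
vertex with weight $1$. If $b=1$, instead add two nodes at each vertex, linked
to each other with weight $1$ and to each half-edge there with weight
$2^{-1/2}$. Give a matching the product of its link weights, times a factor
$z$ for each uncovered node, and let $Z(z)$ be the total over all matchings.

Let $F$ be the set of edges of $\Gamma$ whose link is {\em not} in the
matching. Then
\[ Z(z)=\sum_F\prod_v\alpha_z(\deg_Fv), \]
where $\alpha_z(j)$ is the total weight for one vertex gadget with $j$
half-edges. At $z=0$ this counts the permitted complete pairings. That is,
$\alpha_0(j)=(j-1)!!\,1\{j\mbox{ even}\}$ if $b=\infty$, and
$\alpha_0(j)=1\{j\in\{0,2\}\}$ if $b=1$.

\begin{Lemma}
\label{Ldimer}
$\lim_{z\downarrow0}\limsup_nn^{-1}|\log Z(z)-H(\Gamma)|=0$.
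\end{Lemma}
\proof
Let $z\le1$, and let $B$ denote constants depending only on $\Delta$. A
system with $m$ routes has $2m$ unpaired strand-ends. So
$Z(z)\ge z^{2m}N_\Gamma(m)$, and hence $\log Z(z)\ge H(\Gamma)-o(n)$.

In the other direction, $\alpha_z(j)\le\alpha_0(j)+Bz$. Expanding the product,
\[ Z(z)\le\sum_S(Bz)^{\#S}\sum_F\prod_{v\notin S}\alpha_0(\deg_Fv). \]
The inner sum counts families of edge-disjoint trails which are closed or end
in $S$. By tameness only $o(n)$ of the trails are closed. Delete the edges
meeting $S$ and one edge from each closed trail. This gives a system with at
most $\Delta\#S+o(n)$ routes, and for given $S$ each system arises at most
$B^{\#S}e^{o(n)}$ times. So
\[ Z(z)\le e^{o(n)}\sum_s\binom ns(Bz)^sN_\Gamma(\Delta s+o(n)). \]
The terms with $s\le\delta n$ add up to at most
$(1+Bz)^nN_\Gamma(2\Delta\delta n)$. By (\ref{total}) the others add up to at
most $e^{O(n)}z^{\delta n}$. Let $z\downarrow0$ and then $\delta\downarrow0$,
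using (\ref{cutoff}).
\qed

Next we recall why $Z(z)$ is determined by local structure \cite{HL,BGKNT}.
For a node $u$ of a weighted graph $G$, the ratio $x(G,u)=Z_{G-u}(z)/Z_G(z)$
satisfies
\[ x(G,u)=\Big(z+\sum_{u'}w_{uu'}\,x(G-u,u')\Big)^{-1}\le1/z. \]
Suppose the weights at each node sum to at most $B$. In the variables
$\log x$, this recursion contracts the supremum norm by the factor
$B/(z^2+B)$. So $x(G,u)$ is determined by a large neighborhood of $u$, up to
a uniformly small error. Moreover $\frac{d}{dz}\log Z=\sum_ux(G,u)$, and
$\log Z$ differs from $(\#\mbox{nodes})\log z$ by $O(n/z^2)$. Local
convergence therefore gives $n^{-1}\log Z(z)\to p_\Delta(z)$ in probability,
for a function $p_\Delta$ determined by the law of $\TT$.

By Lemma \ref{Lstable}, $0\le H(\GG_n)-H(\Gamma)\le\eps n$ for large $\Delta$
and $n$. Together with Lemma \ref{Ldimer} this proves
\begin{equation}
H(\GG_n)/n\to\kappa:=\lim_{\Delta\to\infty}\ \lim_{z\downarrow0}\ p_\Delta(z).
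\label{kappa}
\end{equation}

Now take $D=d=\Delta$, and define
\[
P_z(x)=\sum_j\binom dj\alpha_z(j)x^j,\qquad
\varphi(z)=\sup_{x\ge0}\Big\{\log P_z(x)-\frac d2\log(1+x^2)\Big\}.
\]
We claim that $p_d=\varphi$. For $z>0$ every $\alpha_z(j)$ is positive. So
the expression in braces increases as $x$ moves away from $0$ or from
$\infty$, and its maximizers lie in $(0,\infty)$. Put
$A_i=\sum_j\binom{d-1}{j}\alpha_z(i+j)x^j$. Then $P_z=A_0+xA_1$ and
$\partial_xP_z=dA_1$, so each maximizer satisfies $x=A_1/A_0$.

Take a large ball in the $d$-regular tree, and give each edge leaving the ball
an extra weight $x$ when it lies in $F$. The equation $x=A_1/A_0$ says that
summing out a generation reproduces this boundary condition. So the mean
number of uncovered nodes at the root is $z\,\partial_z\log P_z(x)$. The
boundary condition is a mixture of conditions fixing $F$ on the boundary, and
each of those is a monomer--dimer model. By locality,
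$p_d'(z)=\partial_z\log P_z(x)$ for every maximizer $x$. The envelope theorem
now gives $\varphi'=p_d'$.

Let $i\in\{0,2\}$ be the number of extra nodes per vertex. As $z\to\infty$ we
have $P_z(x)\sim z^i(1+zx)^d$ uniformly in $x$. So both $\varphi(z)$ and
$p_d(z)$ equal $(d+i)\log z+o(1)$, and the claim follows.

The substitution $x=\tan\theta$ shows that $\varphi$ is continuous at $0$, so
$\kappa=\varphi(0)$. With $y=x^2$ this is the stated formula for
$\kappa_d^{\rm edge}$. For even $d$,
\[ \binom d{2j}(2j-1)!!=\binom{d/2}{j}\frac{(d-1)!!}{(d-2j-1)!!}. \]
So $P_0\le(d-1)!!\,(1+y)^{d/2}$, with asymptotic equality as $y\to\infty$. For
$b=1$ we have $P_0=1+\binom d2y$. The maximum is then at $y=2/(d-1)$, which
gives $\kappa_d^{\rm vertex}$.
\qed

\subsection{Divisible flows}

Here we prove Theorem \ref{T3}. For a symmetric array $x=(x_{ee'})_{e\ne e'}$
with row sums $x_e$, write
\[ \chi(x)=\tfrac12\sum_{e\ne e'}x_{ee'}\log(x_e/x_{ee'}). \]
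This function is nonnegative, continuous, concave and homogeneous of degree
$1$, and $\ent(q)=\Ex\chi(q(o;\cdot,\cdot))$. So $\Psi$ is convex, and hence
continuous on $(0,\tau^*)$.

\begin{Lemma}
\label{Lconverse}
Suppose flows $F_n$ in $\GG_n$ have volumes tending to $\tau>0$ and costs
tending to $\psi$. Then there is a turning rule $q$ with $\ent(q)\ge\tau$ and
$\cost(q)\le\psi$. If $\Phi$ is strictly convex and $\cost(q)=\psi$, then the
convergence in Theorem \ref{T3}(c) holds along a subsequence, with $f_q$ in
place of $f^*$.
\end{Lemma}
\proof
Average each flow with its reversal. Let $V\sim\tau n/\log n$ be its total
weight. Let $q_n(u;e,e')$ be the weight of paths passing through $u$ along
$e$ and $e'$, in either order. Then
\begin{equation}
q_n(u;e)\le F_n(e),\qquad
\sum_u\sum_{e\ni u}\big(F_n(e)-q_n(u;e)\big)=2V=o(n).
\label{balance}
\end{equation}

Pick a path with probability proportional to its weight. Each path has
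probability $O(n^{-2})$, so the Shannon entropy is at least $2\log n-O(1)$.
The mean length is $O(\log n)$, because capacities are bounded. Compare with
the walk which starts along a uniform half-edge, stops after each edge with
probability $1/\log n$, and otherwise turns from $e$ to $e'$ with probability
$q_n(u;e,e')/q_n(u;e)$. Nonnegativity of relative entropy gives
\[
2\log n-O(1)\le\log n+O(\log\log n)+V^{-1}\sum_u\chi(q_n(u;\cdot,\cdot)).
\]
(A similar computation gives the Moore bound for irregular graphs \cite{AHL}.)
So
\begin{equation}
\liminf_n\ n^{-1}\sum_u\chi(q_n(u;\cdot,\cdot))\ge\tau.
\label{entn}
\end{equation}

Let $\lambda_n^1$ put mass $1/n$ on each $(\GG_n,u,e)$, and let $\lambda_n^2$
put mass $1/n$ on each $(\GG_n,u,e,e')$, where $e\ne e'$ run over half-edges
at $u$. By (\ref{degrees}) these measures converge weakly, in the local
topology, to the corresponding measures $\lambda^1,\lambda^2$ at the root of
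$\TT$. The $q_n$ are uniformly bounded. So along a subsequence
$q_n\lambda_n^2\to q\lambda^2$ for some symmetric density $q$. By
(\ref{balance}), $F_n\lambda_n^1\to q(o;e)\lambda^1$. The measures
$\lambda_n^1$ and $F_n\lambda_n^1$ are invariant under moving the root across
$e$, and $F_n(e)\le c_e$. These properties pass to the limit, so $q$ is a
turning rule.

Put $\bar q_n(u;e,e')=q_n(u;e)/(d_u-1)$, and define $\bar q$ similarly. Then
$\bar q_n\lambda_n^2\to\bar q\lambda^2$. Twice the average in (\ref{entn})
equals
\[ \int\log(d_u-1)\,q_n\,d\lambda_n^2-\int q_n\log(q_n/\bar q_n)\,d\lambda_n^2. \]
The first term converges, by (\ref{degrees}) and because the row sums
$q_n(u;e)$ are bounded. The second is a relative entropy, and so is lower
semicontinuous under weak convergence. Hence $\ent(q)\ge\tau$.

Finally, record $F_n(e)$ as an extra coordinate in $\lambda_n^1$ and pass to
a further subsequence. In the limit this coordinate has conditional mean
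$f_q(e)$ given $(\TT,o,e)$. Jensen's inequality gives $\cost(q)\le\psi$. Under
strict convexity, equality forces the coordinate to equal $f_q(e)$.
\qed

\begin{Lemma}
\label{Ldirect}
Let $q$ be a turning rule, let $0<\tau<\min(\zeta^2a,\ent(q))$, and let
$\eps>0$. Then whp $\GG_n$ has a flow of volume $\tau$ and cost at most
$\cost(q)+\eps$.
\end{Lemma}
\proof
We send traffic in units of $1/M$, for a large integer $M$. So we use the
integer capacities $\lfloor Mc_e\rfloor\ge1$, with $b=\infty$. The estimates
below hold for large $n$, with implied constants not depending on $M$.

Choose a continuous symmetric function $0\le q_M\le\max c$ within distance
$1/M$ of $q$ in $L^1(\lambda^2)$. Evaluate it on $\GG_n'$, and put
$t(u;e,e')=\lfloor Mq_M(u;e,e')\rfloor$. Lower entries of $t$, keeping it
symmetric, until all row sums satisfy $t(u;e)\le\lfloor Mc_e\rfloor$. Then,
taking $\Delta=M$, lower them until $t(u;e)=0$ whenever $e$ meets a heavy
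vertex or a short cycle. There are $O(n/M)$ such edges. Because $q$ is a
turning rule, local convergence and (\ref{degrees}) give
\begin{equation}
\sum_{u,e,e'}|t-Mq_M|=O(n),\qquad \sum_{e=uv}|t(u;e)-t(v;e)|=O(n).
\label{rounding}
\end{equation}
Define $\Gamma_n'$ by the capacities $c_e'=\max(t(u;e),t(v;e))$ for $e=uv$.

Place $c_e'$ labelled strands on each edge. At each vertex $u$, join
$t(u;e,e')$ strands of $e$ to strands of $e'$, for each pair $\{e,e'\}$. The
number of ways to do this at $u$ is at least
\[ \prod_et(u;e)!\Big/\prod_{\{e,e'\}}t(u;e,e')!\,. \]
The strands now form non-backtracking walks. By (\ref{rounding}) there are
$O(n)$ open walks, and by the girth there are $o(n)$ closed walks. Cutting
each closed walk at a vertex gives a system with $O(n)$ routes. Each system
arises at most $2^{O(n)}\prod_ec_e'!$ times, since it is enough to label its
strands and say which routes to close up.

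Again by (\ref{rounding}),
$\sum_e\log c_e'!\le\frac12\sum_u\sum_{e\ni u}\log t(u;e)!+O(n\log M)$. So the
logarithm of the number of systems obtained is at least
\[
\frac12\sum_u\sum_{e\ni u}\log\frac{t(u;e)!}{\prod_{e'}t(u;e,e')!}-O(n\log M)
\ \ge\ \sum_u\chi(t(u;\cdot,\cdot))-O(n\log M),
\]
by Stirling's formula and (\ref{degrees}). Proposition \ref{Pglue}, applied
to the edges with $c_e'>0$, reduces the number of routes from $O(n)$ to
$n/\sqrt{\log n}$ at a further cost $O(n\log M)$.

The function $\chi$ is nonnegative, and is uniformly continuous on bounded
arrays of bounded size. So (\ref{rounding}) and local convergence give, for
some $\eps_M\to0$,
\[
\frac{H(\Gamma_n')}{Mn}\ge\ent(q)-\eps_M,\qquad
\frac1n\sum_e\Phi(\omega_e,c_e'/M)\le\cost(q)+\eps_M.
\]

Fix $\tau'$ with $\tau<\tau'<\min(\zeta^2a,\ent(q))$, and take $M$ large.
Apply Proposition \ref{Plower} with $k=\lfloor Man/\log n\rfloor$, and give
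each path weight $1/M$. Whp the weighted paths have volume at least $\tau'$
and cost at most $\cost(q)+\eps$. When this fails, use no paths. Now average
over the requests and the auxiliary randomness, given $\GG_n$. Each ordered
pair receives weight at most $k/(Mn^2)\le a/(n\log n)$, so the average is a
flow. By convexity it obeys the same cost bound, and whp its volume exceeds
$\tau$. Scale it down to volume $\tau$.
\qed

\noindent{\bf Proof of Theorem \ref{T3}.}
By (BR) no flow has volume above $\zeta^2a+o(1)$. So the two lemmas give (a).
With the continuity of $\Psi$ they also give (b). In (c), the rule which Lemma
\ref{Lconverse} produces along any subsequence must have cost $\Psi(\tau)$,
so it is a minimizer. Any two minimizers have the same $f_q$, since otherwise
their average would do better. The last assertion of Lemma \ref{Lconverse}
completes the proof.
\qed

\section{The gluing estimate}
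\label{sec-glue}

It remains to prove Proposition \ref{Pglue}. Let $\XX_j$ be the set of
systems with exactly $j$ routes, where $m_0<j\le m$. Put
\[ L=\lceil2Cn/j\rceil\le3C\Delta n/j. \]
The girth exceeds $4L$. So a non-backtracking walk with at most $2L$ edges is
the unique shortest path between its ends.

We compare $\XX_j$ with $\XX_{j-1}$ by double counting. The idea is to
retract the end of each route until it has room to move to $L$ different
vertices. Then many ends can meet and be glued. The retracted parts had little
room to move, so they are cheap to describe.

\subsection{Stems and tips}

Call an edge or vertex {\em spare} in a system if its load is below its
capacity. An {\em extension} of an oriented route $P$ in a system is a walk
$Q$ from the last vertex of $P$, possibly with no edges, such that replacing
$P$ by $PQ$ gives a system. Write $|Q|$ for the number of edges of $Q$. If
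$|Q|<L$ and $PQ$ is non-backtracking, then $Q$ is an extension exactly when
its edges and its non-initial vertices are spare. We order extensions by
length and then lexicographically.

Fix $X\in\XX_j$ and orient its routes. Consider a route
$P=(v_0,\ldots,v_\ell)$. For $1\le i\le\ell$, let $\EE_i$ be the set of
extensions of $(v_0,\ldots,v_i)$ when $P$ is shortened to this walk and the
other routes are left alone. Each $\EE_i$ is closed under taking initial
segments.

Call $P$ {\em trapped} if $\#\EE_1<L$. Otherwise take the largest $i$ with
$\#\EE_i\ge L$, and make the following definitions.
\begin{itemize}
\item The {\em stem} of $P$ is $P^*=(v_0,\ldots,v_i)$, and its {\em tip} is
$(v_i,\ldots,v_\ell)$.
\item The {\em short extensions} of $P^*$ are the first $L$ members of
$\EE_i$. They have fewer than $L$ edges, and they end at $L$ distinct
vertices.
\item The {\em pocket} of $P$ is the set of last vertices of members of
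$\EE_{i+1}$, and is empty if $i=\ell$. It has fewer than $L$ vertices, and it
contains $v_{i+1},\ldots,v_\ell$. In particular the tip has fewer than $L$
edges.
\end{itemize}

\subsection{Moves which remove one route}

Each trapped route $P$ gives a {\em move} from $X$ to a system
$Y\in\XX_{j-1}$, namely deleting $P$.

Call $C+1$ untrapped routes a {\em group} if their stems have short
extensions ending at a common vertex. Each group gives a move as follows. Let
$P$ be a member whose extension $Q$ is longest. At most $C$ routes use the
last edge of $P^*$, so some member $P'$ does not. Let $Q'$ be its extension,
and let $v,v'$ be the first vertices of $Q,Q'$.

Let $J$ be the longest common final segment of $P^*Q$ and $P'^*Q'$. Our
choices of $P$ and $P'$ ensure that $|J|\le|Q|$. Remove $J$ from both walks,
so that both end at the first vertex $u$ of $J$. Follow the first walk by the
reversal of the second. By maximality of $J$ the result $\widehat P$ is a
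route, and it starts with $P^*$. Let $Y$ be $X$ with $P,P'$ replaced by
$\widehat P$.

To check that $Y$ is a system, write $X^*$ for $X$ with the tips of $P$ and
$P'$ removed.

{\em Case 1: $|J|\le|Q'|$.} Then $\widehat P$ consists of the two stems,
joined by a path with fewer than $2L$ edges. Each edge or interior vertex of
this path is an edge or non-initial vertex of $Q$ or $Q'$, and so is spare in
$X^*$.

{\em Case 2: $|J|>|Q'|$.} Then $\widehat P$ consists of an initial segment of
$P^*Q$ and a reversed initial segment of $P'$. These fit together because $Q$
is an extension.

So $Y\in\XX_{j-1}$ in both cases. Now take a maximal family of disjoint
groups. Each vertex is reached by short extensions of at most $C$ of the
remaining untrapped routes. So at most $Cn/L\le j/2$ such routes remain. The
trapped routes and the chosen groups therefore give at least $j/(2C+2)$
moves. A route occurs at most $C$ times in $X$, so
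\begin{equation}
\mbox{the moves from $X$ involve at least $j/(4C^2)$ distinct pairs $(X,P)$.}
\label{forward}
\end{equation}

\subsection{Undoing a move}

\begin{Lemma}
\label{Lundo}
Each $Y\in\XX_{j-1}$ arises from at most $200\,C\Delta^3nL^4$ pairs $(X,P)$.
\end{Lemma}
\proof
A trapped route is determined by $Y$, its first directed edge, and the rank
in $\EE_1$ of the rest of the route. This gives at most $\Delta nL$ pairs. For
a move made by a group, we recover first the stems and then the tips.

{\em The stems.} Specify the directed strand of $Y$ which is the last edge of
$P^*$. There are at most $C\Delta n$ choices, and this determines $\widehat P$
and $P^*$. In Case 1, the length of the joining path now determines $X^*$ and
$P'^*$, with at most $2L$ choices.

In Case 2, the route $P'$ runs along $Q$ from $u$ to $v'$. Let $Q_0$ be the
initial segment of $Q$ ending at $v'$. Specify the position of $u$ on
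$\widehat P$, with at most $L$ choices. This determines the system $Y_0$
obtained from $X^*$ by shortening $P'^*$ to end at $u$ (or dropping it if no
edge remains). We claim that $Q_0$ is among the first $L$ extensions of $P^*$
in $Y_0$.

Indeed, $Q_0$ is among the first $L$ extensions in the system $X_0$ obtained
from $X$ by removing only the tip of $P$. The systems $X_0$ and $Y_0$ differ
only by the part of $P'$ after $u$. This part lies along $Q_0$ and the tip of
$P'$. The edges and non-initial vertices of $Q_0$ are spare in both systems.
Also $Q_0$ followed by the tip of $P'$ is non-backtracking, and hence is a
shortest path from $v$. So no walk from $v$ with at most $|Q_0|$ edges uses an
edge or non-initial vertex of that tip. Thus $P^*$ has the same extensions of
length at most $|Q_0|$ in both systems, which proves the claim.

The rank of $Q_0$ now determines $X^*$ and $P'^*$. The two cases together
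give at most $C\Delta n\cdot3L^2$ choices for $X^*$ with its two stems.

{\em The tips.} Specify the first edges $e,e'$ of the two tips, or that a tip
has no edges. There are at most $(\Delta+1)^2$ choices. Let $B,B'$ be the
pockets of $P,P'$. Call a step $x\to y$ {\em open} if $xy\notin\{e,e'\}$ and
both the edge $xy$ and the vertex $y$ are spare in $X^*$.

We claim that no open step leaves $B\cup B'$. Suppose that $x\in B$ and
$y\notin B\cup B'$. Removing the tips freed only $e$, $e'$, and edges and
vertices inside $B$ or $B'$. So $xy$ and $y$ are spare in $X$ itself. The
member of $\EE_{i+1}$ ending at $x$ stays inside $B$. Appending $y$ to it
does not backtrack, because $xy\ne e$ and $y\notin B$. So we get another
member of $\EE_{i+1}$, which means $y\in B$, a contradiction. The case
$x\in B'$ is the same.

Specify whether each of $v,v'$ lies in $B\cup B'$, with $4$ choices. We then
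know which endpoints of $e$ and $e'$ lie in $B\cup B'$. The set of vertices
reachable from those endpoints by open steps is known, and by the claim it
has fewer than $2L$ members. It contains the last vertex of each tip that has
an edge, because all steps of a tip after its last use of $e$ or $e'$ are
open. A tip is determined by its ends. So at most $4L^2$ further choices
determine $(X,P)$.

The total is at most
$\Delta nL+3C\Delta nL^2\cdot16(\Delta+1)^2L^2\le200\,C\Delta^3nL^4$.
\qed

\noindent{\bf Proof of Proposition \ref{Pglue}.}
By (\ref{forward}) and Lemma \ref{Lundo},
\[
\#\XX_j\le800\,C^3\Delta^3\,\frac nj\,L^4\ \#\XX_{j-1}
\le64800\,(C\Delta)^7(n/j)^5\ \#\XX_{j-1}.
\]
Since $j\le C\Delta n$, it follows that
$N_\Gamma(j)\le(10\,C^2\Delta^2n/j)^5N_\Gamma(j-1)$. Multiply over
$m_0<j\le m$. The factors for $j\le m_0$ are at least $1$, so we may include
them too, and then use $m!\ge(m/e)^m$.
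\qed

\section{Further discussion}

\subsection{Analysis of the limit constants}

On the $d$-regular tree with unit capacities, the best turning rule is the
constant $1/(d-1)$. So $\tau^*=\frac d2\log(d-1)$, which agrees with
(\ref{volume}). The table gives the three capacities in units of $n/\log n$.
\[
\begin{array}{l|cccc}
d&3&4&5&6\\ \hline
\mbox{vertex-disjoint paths}&0.347&0.588&0.778&0.936\\
\mbox{edge-disjoint paths}&0.347&1.099&1.654&2.708\\
\mbox{divisible flow}&1.040&2.197&3.466&4.828
\end{array}
\]
The ratio of the last two rows is the integrality gap of the usual linear
relaxation of the edge-disjoint paths problem, under heavy uniform demand. It
is exactly $3$ for $d=3$ and $2$ for $d=4$, and it tends to $1$ as
$d\to\infty$.

\subsection{Relation to shortest-path flows}

Give the edges of $\TT$ i.i.d.\ lengths $\ell_e$, and let $\theta$ be the
Malthusian parameter. Let $Z_{u\to v}$ be the limit of the additive
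martingale of the branch beyond $v$, seen from $u$. Consider
\[ q(o;ou,ou')=e^{-\theta(\ell_{ou}+\ell_{ou'})}Z_{o\to u}Z_{o\to u'}. \]
The branching recursion gives
$q(o;ou)=e^{-\theta\ell_{ou}}Z_{o\to u}Z_{u\to o}$, which is symmetric in $o$
and $u$. So the product form predicted in \cite[section 4.4]{AB} is the
edge-flow of a turning rule with no capacity constraint. This is only a
consistency check, since Theorem \ref{T3} assumes bounded capacities.

\subsection{Remaining questions}

For general integer capacities Theorem \ref{T1} identifies the answer with
$H(\GG_n)$, but we have proved convergence of $H(\GG_n)/n$ only in the cases
of Theorem \ref{T2}. Below capacity, our construction may leave $o(n/\log n)$
requests unserved. It is natural to ask whether, for edge-disjoint paths
between distinct terminals in a random regular graph, $\kappa_d^{\rm edge}$
is also the threshold for serving every request, even when an adversary
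chooses the requests. Finally, Proposition \ref{Plink} is not constructive,
and we do not know whether a polynomial-time algorithm attains the constant
$\kappa$.

\end{document}
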